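\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RN}{\mathbf{R}^N}

\title{A short proof of solvability of the Hardy parabolic equation\\
with optimally singular initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hisa and Takahashi proved that the equation $\partial_t u-\Delta u=|x|^{-\gamma}u^p$
is solvable for initial data having a singularity of optimal strength at a point $z$.
We give a short, self-contained proof of their theorem by showing that an elementary
function of $\max\{|x-z|,\sqrt t\}$ is a supersolution of the integral equation.
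One argument covers Dirac, logarithmic and power singularities, in every dimension,
at the origin and away from it. It also relaxes the smallness conditions on the data.
\end{abstract}

\section{Introduction}
This paper concerns nonnegative solutions of the problem
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
 &\partial_t u-\Delta u=|x|^{-\gamma}u^p &&\mbox{ in }\RN\times(0,T),\\
 &u(\cdot,0)=u_0 &&\mbox{ in }\RN.
\end{aligned}
\right.
\end{equation}
Throughout, $N\geq1$, $p>1$ and $0<\gamma<\min\{2,N\}$, and $u_0$ is a nonnegative
Radon measure which is bounded away from one point $z\in\RN$.
Hisa and Takahashi \cite{HT} determined how singular $u_0$ may be at $z$ if
\eqref{eq:main} is to have a solution. Our purpose is to give a simpler proof of
their existence theorems for \eqref{eq:main}.

Let us review what is known. The relevant exponents are
\[
 p_F:=1+\frac2N,\qquad p_\gamma:=1+\frac{2-\gamma}{N},
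\]
and we abbreviate $\ell(r):=\log(e+r^{-1})$.
For the Fujita equation ($\gamma=0$), the borderline singularity is
$|x-z|^{-N}\ell(|x-z|)^{-N/2-1}$ if $p=p_F$ and $|x-z|^{-2/(p-1)}$ if $p>p_F$;
see \cite{BP,HI}, and see \cite{IIK} for a treatment of $p=p_F$ in weak Zygmund-type spaces.
For \eqref{eq:main} with $p>p_\gamma$, Ben Slimene, Tayachi and Weissler \cite{STW}
found global solutions for data below a small multiple of $|x|^{-(2-\gamma)/(p-1)}$.
Hisa and Sier\.z\k{e}ga \cite{HS} proved necessary conditions, by which
the singular functions in the two theorems below admit no local solution when $c$ is large.
The matching existence results are those of \cite{HT}.
More general nonlinearities were studied recently by Tsusaka \cite{Ts}.

To state the results, we write $\delta_z$ for the Dirac measure at $z$ and $\chi_1$
for the indicator function of $[0,1]$. A function is identified with the measure
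of which it is the density. Solutions are understood in the sense of
Definition~\ref{def:sol}, which is the notion used in \cite{HT}.
The first theorem deals with a singularity away from the origin.

\begin{theorem}\label{th:main}
There are constants $c_*,C_*>0$, depending only on $N$, $p$ and $\gamma$, with the
following property. Let $z\in\RN\setminus\{0\}$ and $0<T<\infty$, and suppose that
\[
 0\leq u_0\leq C_0+c\,|z|^{\frac{\gamma}{p-1}}\times
 \begin{cases}
 \delta_z &\mbox{if }p<p_F,\\
 |x-z|^{-N}\ell(|x-z|)^{-\frac N2-1}\chi_1(|x-z|) &\mbox{if }p=p_F,\\
 |x-z|^{-\frac{2}{p-1}} &\mbox{if }p>p_F,
 \end{cases}
\]
where
\[
 0<c\leq
 \begin{cases}
 c_*T^{-\frac{N(p_F-p)}{2(p-1)}} &\mbox{if }p<p_F,\\
 c_*\bigl(\log(e+\sqrt T)\bigr)^{-\frac1{p-1}} &\mbox{if }p=p_F,\\
 c_* &\mbox{if }p>p_F,
 \end{cases}
 \qquad 0\leq C_0\leq C_*T^{-\frac{2-\gamma}{2(p-1)}}.
\]
Then \eqref{eq:main} has a solution on $\RN\times[0,T)$.
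If $p>p_F$ and $C_0=0$, one may take $T=\infty$.
\end{theorem}

\begin{remark}
Theorem~\ref{th:main} contains \cite[Theorem~1.1]{HT}. In that statement the factor
$|z|^{\gamma/(p-1)}$ is replaced by the smaller quantity
$|z|^{2/(p-1)}(1+|z|)^{-(2-\gamma)/(p-1)}$ if $p<p_F$, or if $p=p_F$ and $N\leq2$.
The conditions on $c$ there are also more restrictive. For $p<p_F$ the bound has
the additional factor $(1+T^{1-\gamma/2})^{-1/(p-1)}$, and for $p=p_F$ the larger quantity
$1+T^{1/2}+T^{1-\gamma/2}$ stands in place of $\log(e+\sqrt T)$.
Theorem~\ref{th:main} also gives the refinement in \cite[Remark~1.1]{HT} without its
hypothesis $T\leq|z|^2$.
\end{remark}

The second theorem allows $z=0$. It comes out of the same proof.

\begin{theorem}\label{th:origin}
There are constants $c_*,C_*>0$, depending only on $N$, $p$ and $\gamma$, with the
following property. Let $z\in\RN$ and $0<T<\infty$, and suppose that
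\[
 0\leq u_0\leq C_0+c\times
 \begin{cases}
 \delta_z &\mbox{if }p<p_\gamma,\\
 |x-z|^{-N}\ell(|x-z|)^{-\frac{N}{2-\gamma}-1}\chi_1(|x-z|) &\mbox{if }p=p_\gamma,\\
 |x-z|^{-\frac{2-\gamma}{p-1}} &\mbox{if }p>p_\gamma,
 \end{cases}
\]
where
\[
 0<c\leq
 \begin{cases}
 c_*T^{-\frac{N(p_\gamma-p)}{2(p-1)}} &\mbox{if }p<p_\gamma,\\
 c_*\bigl(\log(e+\sqrt T)\bigr)^{-\frac1{p-1}} &\mbox{if }p=p_\gamma,\\
 c_* &\mbox{if }p>p_\gamma,
 \end{cases}
 \qquad 0\leq C_0\leq C_*T^{-\frac{2-\gamma}{2(p-1)}}.
\]
Then \eqref{eq:main} has a solution on $\RN\times[0,T)$.
If $p>p_\gamma$ and $C_0=0$, one may take $T=\infty$.
\end{theorem}

\begin{remark}
This is \cite[Theorem~1.2]{HT}, with $1+\sqrt T$ improved to $\log(e+\sqrt T)$.
For $p<p_\gamma$, the arXiv version of that theorem prints $p_F-p$ in the exponent of $T$,
while its proof gives $p_\gamma-p$. The latter is the correct one:
by \cite[Theorem~1.1]{HS}, solvability on $\RN\times[0,T)$ with $u_0=c\delta_0$ forces
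$c\leq CT^{-N(p_\gamma-p)/(2(p-1))}$.
\end{remark}

As in \cite{HT}, we obtain solutions from supersolutions of the integral equation,
a method for which we refer to Weissler \cite{W} and to Robinson and Sier\.z\k{e}ga \cite{RS}.
In the critical and supercritical cases, the supersolutions of \cite{HT} are built from
$H^{-1}(e^{mt\Delta}H(u_0))$ with an auxiliary convex function $H$; those of \cite{Ts}
are of the same type. The verification in \cite{HT} uses Jensen's inequality, an identity and
an inequality for products of Gaussians, and a distinction between $N\leq2$ and $N\geq3$.
Dirac data are treated separately. None of these steps is needed here. We put
\[
 d(x,t):=\max\{|x-z|,\sqrt t\}
\]
and take as supersolution a multiple of $U(d(x,t))$ plus a constant.
For Theorem~\ref{th:main}, $U(r)$ is
\[
 r^{-N}\Bigl(1+\frac r{\sqrt T}\Bigr)^{N-\frac2{p-1}},\qquad
 r^{-N}\ell(r)^{-\frac N2}\qquad\mbox{or}\qquad r^{-\frac2{p-1}},
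\]
according as $p<p_F$, $p=p_F$ or $p>p_F$.
To estimate an integral at a point with $d(x,t)=r$, we cut the domain once, along $d=r/2$.
Inside the cut the heat kernel is at most $Cr^{-N}$, and outside it $U(d)\leq CU(r)$.
Only an elementary integral in one variable remains.
In the critical case $U$ exceeds the initial datum by a logarithmic factor.
This does no harm, because the integral inequality never involves the initial trace
of the supersolution.

Splitting a convolution into a near and a far part is classical, and a spatial version
appears in \cite[Lemmas~2.4 and~2.5]{HT}. For $p\geq p_F$ the functions $U(|x-z|)$ and $U(\sqrt t)$
occur in \cite[(3.4), (3.5)]{HT} as upper bounds for the supersolution used there.
Our observation is that such a bound is already a supersolution.
The comparison of the heat kernel with a power of the parabolic distance, and the use of pointwise
inequalities for iterated potentials, are familiar from potential theory; see
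Kalton and Verbitsky \cite{KV}, Nguyen \cite{Ng}, and Diebou and Phuc \cite{DP}.
The critical profile is the analogue, with $n=N+2$, of the singularity found by Aviles \cite{A}
for $-\Delta u=u^{n/(n-2)}$ in dimension $n$. No result of the cited papers is used in our proofs.
We do not discuss the fractional equation of \cite[Section~7]{HT}.

Section~\ref{sec:pre} contains the definition of solutions and the estimates on the heat kernel.
Both theorems are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}
Subsection~\ref{subsec:integ} reduces existence to finding a supersolution.
Subsection~\ref{subsec:heat} estimates the two terms of the integral equation.

\subsection{Integral equation}\label{subsec:integ}
Let $G(x,t):=(4\pi t)^{-N/2}e^{-|x|^2/(4t)}$. For a nonnegative Radon measure $\mu$
and a nonnegative measurable function $h$, put
\begin{align*}
 S[\mu](x,t)&:=\int_{\RN}G(x-y,t)\,d\mu(y),\\
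 D[h](x,t)&:=\int_0^t\!\int_{\RN}G(x-y,t-s)|y|^{-\gamma}h(y,s)\,dyds,
\end{align*}
and let $\Phi[u]:=S[u_0]+D[u^p]$.

\begin{definition}\label{def:sol}
Let $0<T\leq\infty$, and let $u$ be nonnegative, measurable and a.e.\ finite in $\RN\times(0,T)$.
We call $u$ a solution of \eqref{eq:main} on $\RN\times[0,T)$ if $u=\Phi[u]$ a.e.,
and a supersolution if $u\geq\Phi[u]$ a.e.
\end{definition}

\begin{lemma}\label{lem:super}
If $\overline u$ is a supersolution on $\RN\times[0,T)$, then there is a solution
$u\leq\overline u$ on $\RN\times[0,T)$.
\end{lemma}

\begin{proof}
Let $v_0:=0$ and $v_{n+1}:=\Phi[v_n]$. Since $\Phi$ preserves order, induction gives
$v_n\leq v_{n+1}\leq\overline u$ a.e. By monotone convergence, $u:=\lim_n v_n$ satisfies $u=\Phi[u]$.
\end{proof}

\subsection{Estimates on the heat kernel}\label{subsec:heat}
Fix $z\in\RN$ and $0<T\leq\infty$. For $\rho>0$, let $B(z,\rho)$ be the open ball with
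center $z$ and radius $\rho$, and put
\[
 K(\rho):=\rho^{-N}e^{-\rho/\sqrt T},\qquad w(\rho):=\rho^2(|z|+\rho)^{-\gamma},
\]
where $K(\rho)=\rho^{-N}$ if $T=\infty$. In this subsection,
\[
 (x,t)\in\RN\times(0,T),\qquad r:=d(x,t)=\max\{|x-z|,\sqrt t\},
\]
and $F$ is a positive continuous function on $(0,\infty)$ such that, for some constant $L$,
\begin{equation}\label{eq:F}
 F(\sigma)\leq LF(\rho)\qquad\mbox{whenever }\sigma\geq\rho/2>0.
\end{equation}
The constants $C$ depend at most on $N$, $\gamma$ and $L$.

\begin{lemma}\label{lem:G}
If $0\leq s<t$ and $d(y,s)\leq r/2$, then $G(x-y,t-s)\leq CK(r)$.
\end{lemma}

\begin{proof}
If $r=|x-z|$, then $|x-y|\geq r/2$. If $r=\sqrt t$, then $t-s\geq3r^2/4$.
In both cases $\sigma:=\max\{|x-y|,\sqrt{t-s}\}\geq r/2$.
The number $X:=\sigma/\sqrt{t-s}$ satisfies $|x-y|^2/(t-s)\geq X^2-1$ and $2X\geq r/\sqrt T$. Hence
\[
 G(x-y,t-s)\leq C\sigma^{-N}X^Ne^{-X^2/4}\leq C\sigma^{-N}e^{-2X}\leq CK(r).\qedhere
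\]
\end{proof}

\begin{lemma}\label{lem:S}
Let $\mu$ be a nonnegative Radon measure with $\mu\leq F(|\cdot-z|)$ on $\RN\setminus\{z\}$. Then
\[
 S[\mu](x,t)\leq CK(r)\,\mu(B(z,r))+LF(r).
\]
\end{lemma}

\begin{proof}
For $|y-z|\leq r/2$, apply Lemma~\ref{lem:G} with $s=0$.
For $|y-z|>r/2$, use $F(|y-z|)\leq LF(r)$ and $\int_{\RN}G(x-y,t)\,dy=1$.
\end{proof}

All that we need to know about the weight $|y|^{-\gamma}$ is in the next lemma.

\begin{lemma}\label{lem:weight}
We have
\begin{gather}
 \iint_{\{d<\rho\}}|y|^{-\gamma}\,dyds\leq C\rho^Nw(\rho)\qquad\mbox{for all }\rho>0,\label{eq:w1}\\
 D[1](x,t)\leq C\min\{t^{1-\frac\gamma2},\,w(r)\}.\label{eq:w2}
\end{gather}
\end{lemma}

\begin{proof}
The set $\{d<\rho\}$ is the cylinder $B(z,\rho)\times[0,\rho^2)$.
If $|z|\geq2\rho$, then $|y|\geq(|z|+\rho)/3$ on $B(z,\rho)$.
If $|z|<2\rho$, then $B(z,\rho)\subset B(0,3\rho)$, and since $\gamma<N$ the integral of $|y|^{-\gamma}$
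over the latter ball is $C\rho^{N-\gamma}\leq C\rho^N(|z|+\rho)^{-\gamma}$. This proves \eqref{eq:w1}.

Lemma~\ref{lem:S}, applied with $z=0$, $T=\infty$, $F(\rho)=\rho^{-\gamma}$ and
$\mu=|\cdot|^{-\gamma}$, gives
\[
 \int_{\RN}G(x-y,\tau)|y|^{-\gamma}\,dy\leq C\max\{|x|,\sqrt\tau\}^{-\gamma}
 \qquad\mbox{for all }\tau>0.
\]
We integrate over $0<\tau<t$. Since $\gamma<2$ and $t\leq r^2$, we find
\[
 D[1](x,t)\leq C\min\{t|x|^{-\gamma},\,t^{1-\frac\gamma2}\}\leq Cr^2\max\{|x|,r\}^{-\gamma}.
\]
As $|z|+r\leq|x|+2r\leq3\max\{|x|,r\}$, this proves \eqref{eq:w2}.
\end{proof}

\begin{lemma}\label{lem:D}
We have
\[
 D[F(d)](x,t)\leq CK(r)\int_0^rw(\rho)F(\rho)\rho^{N-1}\,d\rho+Cw(r)F(r).
\]
\end{lemma}

\begin{proof}
Where $d(y,s)>r/2$, we have $F(d(y,s))\leq LF(r)$. By \eqref{eq:w2}, this region
contributes at most $Cw(r)F(r)$.

Where $\sigma:=d(y,s)\leq r/2$, averaging \eqref{eq:F} over $\rho\in(\sigma,2\sigma)$ gives
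\[
 F(\sigma)\leq\frac L{\log2}\int_\sigma^{2\sigma}F(\rho)\frac{d\rho}\rho
 \leq\frac L{\log2}\int_\sigma^rF(\rho)\frac{d\rho}\rho.
\]
By Lemma~\ref{lem:G} and Tonelli's theorem, this region contributes at most
\[
 CK(r)\int_0^rF(\rho)\biggl(\iint_{\{d<\rho\}}|y|^{-\gamma}\,dyds\biggr)\frac{d\rho}\rho.
\]
It remains to insert \eqref{eq:w1}.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:origin}}\label{sec:proof}
The two theorems differ only in how $w$ is estimated. Put
\[
 (\kappa,\lambda):=
 \begin{cases}
 (2,\,|z|^{-\gamma}) &\mbox{for Theorem \ref{th:main}},\\
 (2-\gamma,\,1) &\mbox{for Theorem \ref{th:origin}}.
 \end{cases}
\]
In either case,
\begin{equation}\label{eq:wk}
 w(\rho)\leq\lambda\rho^\kappa\qquad\mbox{for all }\rho>0.
\end{equation}
Let $p_*:=1+\kappa/N$, $a:=\kappa/(p-1)$ and $k:=N/\kappa$.
We define a measure $\mu$, a profile $U$ and a number $M$ by the following table.
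The value $T=\infty$ is allowed in the last row only.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
 &\mu&U(r)&M\\ \hline
 p<p_*&\delta_z&r^{-N}(1+r/\sqrt T)^{N-a}&T^{N(p_*-p)/2}\\
 p=p_*&|x-z|^{-N}\ell(|x-z|)^{-k-1}\chi_1(|x-z|)&r^{-N}\ell(r)^{-k}&\log(e+\sqrt T)\\
 p>p_*&|x-z|^{-a}&r^{-a}&1
\end{array}
\]
With $A:=c\lambda^{-1/(p-1)}$, the hypotheses of both theorems read
\begin{equation}\label{eq:hyp}
 u_0\leq A\mu+C_0,\qquad c^{p-1}M\leq c_*^{p-1},\qquad C_0^{p-1}T^{1-\frac\gamma2}\leq C_*^{p-1},
\end{equation}
where the last condition means $C_0=0$ if $T=\infty$.
From now on, $C$, $C_1$ and $C_2$ denote positive constants depending only on $N$, $p$ and $\gamma$.

The function $U$, and hence also $U^p$, satisfies \eqref{eq:F} with $L=C$.
For $p\neq p_*$ this holds because $U$ is decreasing and $U(\rho/2)\leq2^aU(\rho)$.
For $p=p_*$, let $Y:=2\sigma/\rho\geq1$. Then
$\ell(\rho)\leq\ell(\sigma)+\log Y\leq(1+\log Y)\ell(\sigma)$, and so
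\[
 U(\sigma)/U(\rho)\leq2^NY^{-N}(1+\log Y)^k\leq C.
\]

\begin{lemma}\label{lem:U}
In $\RN\times(0,T)$ we have
\[
 S[\mu]\leq C_1U(d),\qquad D[U(d)^p]\leq C_1\lambda M\,U(d).
\]
\end{lemma}

\begin{proof}
Put $f(r):=r^\kappa U(r)^p$, and note that $\mu\leq U(|\cdot-z|)$ on $\RN\setminus\{z\}$.
We apply Lemma~\ref{lem:S} with $F=U$ and Lemma~\ref{lem:D} with $F=U^p$.
In view of \eqref{eq:wk}, it suffices to show that, for all $r>0$,
\begin{equation}\label{eq:three}
\begin{gathered}
 K(r)\,\mu(B(z,r))\leq CU(r),\qquad f(r)\leq MU(r),\\
 K(r)\int_0^rf(\rho)\rho^{N-1}\,d\rho\leq CMU(r).
\end{gathered}
\end{equation}

\emph{The case $p>p_*$.}
Here $f(r)=U(r)=r^{-a}$ and $a<N$. Both $\mu(B(z,r))$ and the integral in \eqref{eq:three} are
constant multiples of $r^{N-a}$. Since $K(r)\leq r^{-N}$, we obtain \eqref{eq:three}.

\smallskip
\emph{The case $p=p_*$.}
Here $Np=N+\kappa$ and $kp=k+1$, so that $f(r)=r^{-N}\ell(r)^{-k-1}\leq U(r)\leq MU(r)$.
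The function $\ell^{-k}$ is increasing, tends to $0$ as $\rho\to0$, and has derivative
$k\ell(\rho)^{-k-1}/(\rho(1+e\rho))$. Therefore
\[
 \int_0^{\min\{r,1\}}\ell(\rho)^{-k-1}\frac{d\rho}\rho\leq\frac{1+e}{k}\,\ell(r)^{-k}.
\]
The left-hand side is a constant multiple of $\mu(B(z,r))$, so the first inequality in
\eqref{eq:three} follows. If $r>1$, the same integrand has integral at most
$\ell(r)^{-k}\log r$ over $(1,r)$. Hence, for all $r>0$,
\[
 K(r)\int_0^rf(\rho)\rho^{N-1}\,d\rho\leq CU(r)\,e^{-r/\sqrt T}\log(e+r).
\]
From $e+r\leq(e+\sqrt T)(1+r/\sqrt T)$ and $M\geq1$ we get
$\log(e+r)\leq M+r/\sqrt T\leq Me^{r/\sqrt T}$. This gives the last inequality in \eqref{eq:three}.

\smallskip
\emph{The case $p<p_*$.}
Put $b:=a-N>0$ and $X:=r/\sqrt T$. Then $U(r)=r^{-N}(1+X)^{-b}$, and therefore
$K(r)=r^{-N}e^{-X}\leq CU(r)$. Since $N(p_*-p)=\kappa-N(p-1)=b(p-1)$, we have
\begin{gather*}
 f(r)=Mr^{-N}X^{b(p-1)}(1+X)^{-bp}\leq MU(r),\\
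 \int_0^\infty f(\rho)\rho^{N-1}\,d\rho=M\int_0^\infty X^{b(p-1)-1}(1+X)^{-bp}\,dX=CM.
\end{gather*}
Together with $\mu(B(z,r))=1$, these facts give \eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:origin}]
Define
\[
 \overline u(x,t):=2C_1A\,U(d(x,t))+2C_0,
\]
which is finite for $t>0$. By \eqref{eq:hyp} and Lemma~\ref{lem:U}, $S[u_0]\leq\overline u/2$.
By \eqref{eq:w2}, $D[1]\leq C_2t^{1-\gamma/2}$. We use
$(\xi+\eta)^p\leq2^{p-1}(\xi^p+\eta^p)$, then Lemma~\ref{lem:U} with $\lambda A^{p-1}=c^{p-1}$,
and then \eqref{eq:hyp}. In $\RN\times(0,T)$ this yields
\begin{align*}
 D[\overline u^{\,p}]
 &\leq2^{p-1}(2C_1A)^pD[U(d)^p]+2^{p-1}(2C_0)^pD[1]\\
 &\leq C_1(4C_1c)^{p-1}M\cdot2C_1A\,U(d)+C_2(4C_0)^{p-1}t^{1-\frac\gamma2}\cdot2C_0\\
 &\leq C_1(4C_1c_*)^{p-1}\cdot2C_1A\,U(d)+C_2(4C_*)^{p-1}\cdot2C_0.
\end{align*}
Choose $c_*$ and $C_*$ so that
\[
 C_1(4C_1c_*)^{p-1}=C_2(4C_*)^{p-1}=\frac12.
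\]
They depend only on $N$, $p$ and $\gamma$. With this choice $D[\overline u^{\,p}]\leq\overline u/2$,
and thus $\Phi[\overline u]\leq\overline u$.
Lemma~\ref{lem:super} provides a solution on $\RN\times[0,T)$.
The argument includes the case $T=\infty$ when $p>p_*$ and $C_0=0$, so both theorems are proved.
\end{proof}

\end{document}
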